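\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{notn*}{Notation}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{\mathscr{F}}

\begin{document}

\title[Uniform approximation without fixed points]{Joint spreading models and uniform approximation without fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Argyros, Georgiou, Lagos and Motakis showed that a Banach space whose joint spreading models are uniformly unique, with respect to difference-including families, has the Uniform Approximation on Large Subspaces (UALS) property. We give a short and elementary proof of their theorem. The problem is reduced to one about diagonal matrices, which is solved by iterating the hypothesis. No fixed point theorem, unconditionality or finite dimensional decomposition is involved. The UALS constant drops from $14K^2$ to $2K$, up to an arbitrarily small error, where $K$ is the uniqueness constant. The dual form of the theorem follows as well, now without assuming that the space has an FDD.
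\end{abstract}

\maketitle

\section*{Introduction}

Suppose that at each vector of a Banach space $X$ an operator $A$ is well approximated by some member of a convex compact set of operators. One may ask whether a single member does the job at all vectors of a large subspace. Following \cite{AGLM}, we say that $X$ satisfies the \emph{UALS property with constant $C$} if the following holds. Whenever $A\in\LL(X)$, $W\subset\LL(X)$ is convex and norm compact, $\varepsilon>0$, and each $x\in B_X$ satisfies $\|Ax-Bx\|\le\varepsilon$ for some $B\in W$, there are $B\in W$ and a finite codimensional subspace $Y$ of $X$ with $\|(A-B)|_Y\|\le C\varepsilon$.

The main theorem of Argyros, Georgiou, Lagos and Motakis \cite[Section 5.2]{AGLM} derives this property from the asymptotic structure of $X$. It applies, among others, to $\ell_p$ for $1\le p<\infty$, to $c_0$, to the James Tree space and to all Asymptotic $\ell_p$ spaces. Our purpose is to give a simpler proof of it. The terms in the statement are recalled in Section \ref{sec models}.

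\begin{thmA}\label{thm A}
Let $X$ be a Banach space and $K\ge1$. Suppose that each separable subspace $Z$ of $X$ carries a difference-including family $\FF_Z$ with respect to which it admits a $K$-uniformly unique $l$-joint spreading model. Then $X$ satisfies the UALS property with every constant $C>2K$.
\end{thmA}

The proof in \cite{AGLM}, which is the only one we know of, gives every $C>14K^2$. It adapts an argument of W. T. Gowers and B. Maurey \cite[Lemma 9]{GM}. One first shows that the joint spreading models are unconditional, and builds an FDD that contains certain test vectors together with their images. Two nested nets of $W$ and a partition of unity then provide a continuous map that assigns to each $B\in W$ a vector at which $B$ is far from $A$. This contradicts the fixed point theorem of Kakutani and Bohnenblust--Karlin \cite{K}, \cite{BK}.

We keep two ideas from that proof. Compactness reduces the problem to finitely many test sequences, and uniqueness of the model compares their normalized differences with the images of these differences. The rest is replaced by one observation. Under this comparison the operators become \emph{diagonal matrices} on $\R^l$, and for diagonal matrices, in any norm, the desired convex combination is obtained by applying the hypothesis repeatedly and averaging the matrices it returns. This iteration is the multiplicative weights method of N. Littlestone and M. K. Warmuth \cite{LW}, which Y. Freund and R. E. Schapire \cite{FS} used to prove the minimax theorem. We run it with the norm of a joint spreading model in place of the sum of the weights.

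The same argument gives the dual result, which was proved in \cite[Section 5.3]{AGLM} for spaces with an FDD.

\begin{thmA}\label{thm B}
Let $X$ be a Banach space such that $X^*$ satisfies the hypothesis of Theorem \ref{thm A}. Then $X$ satisfies the UALS property with every constant $C>2K$.
\end{thmA}

There are three sections. The first contains the definitions and the standard Ramsey argument for the existence of joint spreading models. The second treats diagonal matrices, and the third proves Theorems \ref{thm A} and \ref{thm B}. No result of \cite{AGLM} is assumed. Beyond elementary facts, we use only the theorems of Ramsey and Hahn--Banach.

\section{Joint Spreading Models}\label{sec models}

In this section we recall the notions from \cite{AGLM} that appear in Theorem \ref{thm A}.

\begin{notn*}
Banach spaces are real, and the separable subspaces $Z$ above are understood to be closed and infinite dimensional. For $M\subset\N$, we write $[M]^d$ for the collection of all $s=\{s(1)<\dots<s(d)\}\subset M$. A sequence $(x_n)_n$ is \emph{separated} if $\inf_{n\ne n'}\|x_n-x_{n'}\|>0$. Every normalized Schauder basic sequence is separated.
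\end{notn*}

\begin{dfn}\label{def model}
Let $(x^1_n)_n,\dots,(x^l_n)_n$ be normalized Schauder basic sequences in a Banach space. For $k\in\N$, $a=(a_{ij})\in\R^{l\times k}$ and $s\in[\N]^{lk}$, set
\[
\rho_s(a)=\Big\|\sum_{j=1}^k\sum_{i=1}^l a_{ij}\,x^i_{s((j-1)l+i)}\Big\|.
\]
Let $M=\{m_1<m_2<\cdots\}\subset\N$. The $l$-tuple \emph{generates along $M$} the \emph{$l$-joint spreading model} $(e^i_j)_{i\le l,\,j\in\N}$, an array in some Banach space, if there is a null sequence $(\delta_k)_k$ such that
\[
\Big|\rho_s(a)-\big\|\textstyle\sum_{i,j}a_{ij}e^i_j\big\|\Big|<\delta_k
\]
for all $k\in\N$, $a\in[-1,1]^{l\times k}$ and $s\in[M]^{lk}$ with $s(1)\ge m_k$.
\end{dfn}

The sets $s$ are the strict plegma families of \cite{AGLM}, listed in increasing order. The same model is generated along every infinite subset of $M$. Adding zero columns to $a$, we also see that
\begin{equation}\label{first column}
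\Big\|\sum_{i=1}^la_ie^i_1\Big\|=\lim_{k}\Big\|\sum_{i=1}^la_ix^i_{m_{k+i}}\Big\|\qquad\text{for all }a\in\R^l.
\end{equation}

The next lemma appears in \cite[Section 3]{AGLM} and goes back to A. Brunel and L. Sucheston \cite{BS}. We prove it to keep the paper self-contained.

\begin{lem}\label{existence}
Every $l$-tuple of normalized Schauder basic sequences generates, along some infinite set, an $l$-joint spreading model whose vectors are linearly independent.
\end{lem}

\begin{proof}
For fixed $k$, the functions $\rho_s$ are uniformly bounded and uniformly Lipschitz on $[-1,1]^{l\times k}$. Hence they split into finitely many classes of diameter less than $1/k$ in the supremum norm. Ramsey's theorem \cite{R} gives infinite sets $L_1\supset L_2\supset\cdots$ such that all $\rho_s$ with $s\in[L_k]^{lk}$ lie in one class. Choose $M=\{m_1<m_2<\cdots\}$ with $m_k\in L_k$.

Adding zero columns to $a$ and further elements at the end of $s$, we see that $\rho_s(a)$ converges as $s\subset M$ and $s(1)\to\infty$. The limit $\rho$ is a seminorm on the finitely supported arrays, and $|\rho_s(a)-\rho(a)|\le1/k$ for $a$ and $s$ as in Definition \ref{def model}.

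Let $\theta>0$ be such that $\|x^i_n-x^i_{n'}\|\ge\theta$ for all $i$ and $n\neq n'$. If $s$ and $s'$ differ exactly in position $(j-1)l+i$, then $\theta|a_{ij}|\le\rho_s(a)+\rho_{s'}(a)$. Hence $\theta|a_{ij}|\le2\rho(a)$ and $\rho$ is a norm. The unit vectors in the completion form the required model.
\end{proof}

\begin{dfn}\label{def families}
Let $\FF$ be a family of normalized Schauder basic sequences in a Banach space $Z$. We say that $Z$ admits a \emph{$K$-uniformly unique $l$-joint spreading model} with respect to $\FF$ if, for every $l$, all models generated by $l$-tuples from $\FF$ are $K$-equivalent to one another. The family $\FF$ is \emph{difference-including} if the following hold.
\begin{enumerate}
\item[(i)] $\FF$ is closed under taking subsequences.
\item[(ii)] If $(u_n)_n$ is a bounded sequence in $Z$ with no convergent subsequence, then there is an infinite $L\subset\N$ such that, for all $n_1<n_2<\cdots$ in $L$,
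\[
\Big(\frac{u_{n_{2k-1}}-u_{n_{2k}}}{\|u_{n_{2k-1}}-u_{n_{2k}}\|}\Big)_k\in\FF.
\]
\end{enumerate}
\end{dfn}

In \cite{AGLM}, condition (ii) is stated without the word ``bounded'', so our hypothesis is formally weaker. From $K$-equivalence we use only the inequality $\|\sum_ia_ie^i_1\|\le K\|\sum_ia_i\tilde e^i_1\|$ for any two models $(e^i_j)$ and $(\tilde e^i_j)$. As the models are normalized, this holds under either of the usual conventions for equivalence constants.

\section{Uniform Approximation of Diagonal Operators}

The following proposition takes the place of the fixed point theorem. Note that nothing is assumed about the norm.

\begin{prop}\label{diagonal}
Let $N$ be a norm on $\R^l$ and let $D_j=\operatorname{diag}(p_{1j},\dots,p_{lj})$, $1\le j\le m$, be diagonal matrices with non-negative entries. Assume that $\gamma>0$ satisfies
\[
\min_{1\le j\le m}N(D_ja)\le\gamma N(a)\qquad\text{for all }a\in\R^l.
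\]
Then, for every $\gamma'>\gamma$, there are $\mu_1,\dots,\mu_m\ge0$ with sum $1$ such that $\sum_{j=1}^m\mu_jp_{ij}<\gamma'$ for all $1\le i\le l$.
\end{prop}

\begin{proof}
Set $R=\max_{i,j}p_{ij}$ and $a^0=(1,\dots,1)$, and let $b>0$ be such that $\max_i|a_i|\le bN(a)$ for all $a\in\R^l$. Fix $n\in\N$. For $t=1,\dots,n^2$, choose $j_t$ with $N(D_{j_t}a^{t-1})\le\gamma N(a^{t-1})$ and set
\[
a^t=a^{t-1}+\tfrac1nD_{j_t}a^{t-1}.
\]
By the triangle inequality, $N(a^t)\le(1+\gamma/n)N(a^{t-1})$. Looking at the $i$-th coordinate of the last vector, we obtain
\[
\prod_{t=1}^{n^2}\Big(1+\frac{p_{ij_t}}{n}\Big)\le bN(a^0)\Big(1+\frac\gamma n\Big)^{n^2}\le bN(a^0)\,e^{\gamma n}.
\]
Take logarithms, use that $\log(1+u)\ge u-u^2/2$ for $u\ge0$, and divide by $n$. This gives
\[
\frac1{n^2}\sum_{t=1}^{n^2}p_{ij_t}\le\gamma+\frac{R^2/2+\log\big(bN(a^0)\big)}{n}\qquad\text{for all }1\le i\le l.
\]
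For large $n$ the right-hand side is less than $\gamma'$, and we take $\mu_j=\#\{t:j_t=j\}/n^2$.
\end{proof}

\begin{rem}
When $N$ is the $\ell_1$-norm, Proposition \ref{diagonal} is von Neumann's minimax theorem for the matrix $(p_{ij})$, and the proof is a version of the one in \cite{FS}.
\end{rem}

\section{Uniform Approximation of Bounded Operators}

We now prove the two theorems. Replacing $W$ by the convex compact set $A-W$, we may assume throughout that $A=0$. Accordingly, we call $W\subset\LL(X)$ \emph{pointwise $\varepsilon$-small} if for each $x\in B_X$ there is $T\in W$ with $\|Tx\|\le\varepsilon$. For $T\in\LL(X)$, we consider the separation measure of noncompactness
\[
\beta(T)=\sup\Big\{\inf_{n\ne n'}\|Tx_n-Tx_{n'}\|:(x_n)_n\subset B_X\Big\}.
\]
It is classical that such measures control the norm of $T$ on finite codimensional subspaces (see \cite{LS}). We need the following form of this fact.

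\begin{lem}\label{beta}
Let $T\in\LL(X)$ and $c>0$. If $\beta(T)<c$ or $\beta(T^*)<c$, then $\|T|_Y\|\le c$ for some finite codimensional subspace $Y$ of $X$.
\end{lem}

\begin{proof}
If there is no such $Y$, choose inductively unit vectors $x_n\in\bigcap_{r<n}\ker(T^*f_r)$ and $f_n\in X^*$ with $f_n(Tx_n)>c$. For $r<n$ we have $f_r(Tx_n)=0$, and so
\[
\|Tx_r-Tx_n\|\ge f_r(Tx_r)>c\quad\text{and}\quad\|T^*f_n-T^*f_r\|\ge f_n(Tx_n)>c.
\]
Thus $\beta(T)\ge c$ and $\beta(T^*)\ge c$.
\end{proof}

\subsection{From Unique Joint Spreading Models to the UALS Property}

By Lemma \ref{beta}, applied with $c=C\varepsilon$, Theorem \ref{thm A} is an immediate consequence of the next result.

\begin{thm}\label{main}
Let $X$ satisfy the hypothesis of Theorem \ref{thm A} and let $W\subset\LL(X)$ be convex, compact and pointwise $\varepsilon$-small. Then $\inf_{T\in W}\beta(T)\le2K\varepsilon$.
\end{thm}

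\begin{proof}
Suppose not, and fix $\eta>\varepsilon$ and $c$ with $2K\eta<c<\inf_{T\in W}\beta(T)$. Let $T_1,\dots,T_m\in W$ be an $(\eta-\varepsilon)$-net of $W$. Then
\begin{equation}\label{net}
\min_{1\le j\le m}\|T_jx\|\le\eta\|x\|\qquad\text{for all }x\in X.
\end{equation}

\emph{Step 1: Test sequences.} Each sequence $(x_n)_n$ in $B_X$ determines a relatively open set $\{T\in W:\inf_{n\ne n'}\|Tx_n-Tx_{n'}\|>c\}$, and these sets cover $W$. Choose a finite subcover by non-empty sets, and let $(x^1_n)_n,\dots,(x^l_n)_n$ be the corresponding sequences. They are separated, since the sets are non-empty. Let $Z$ be the closed linear span of all the vectors $x^i_n$ and $T_jx^i_n$.

Given a bounded sequence in $Z$, every infinite subset of $\N$ contains an infinite set $L$ along which the sequence either converges or satisfies the conclusion of Definition \ref{def families}(ii) for $\FF_Z$. Both alternatives pass to infinite subsets of $L$. Hence one set $L=\{n_1<n_2<\cdots\}$ serves for all of the finitely many sequences $(x^i_n)_n$ and $(T_jx^i_n)_n$. Set
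\[
z^i_k=\frac{x^i_{n_{2k-1}}-x^i_{n_{2k}}}{\|x^i_{n_{2k-1}}-x^i_{n_{2k}}\|}.
\]
The denominators are at most $2$, so
\begin{equation}\label{large}
\text{for every $T\in W$ there is $i\le l$ such that $\|Tz^i_k\|>c/2$ for all $k$.}
\end{equation}
As $(x^i_n)_n$ is separated, $(z^i_k)_k$ is in $\FF_Z$ and the denominators are bounded away from zero. Thus, for each pair $(i,j)$, either $(T_jz^i_k/\|T_jz^i_k\|)_k$ is in $\FF_Z$ or $T_jz^i_k\to0$. Set $y^{ij}_k=T_jz^i_k/\|T_jz^i_k\|$ in the first case and $y^{ij}_k=z^i_k$ otherwise. In both cases $(y^{ij}_k)_k$ is in $\FF_Z$. Passing to a common subsequence in $k$, we may assume that the limits $p_{ij}=\lim_k\|T_jz^i_k\|$ exist, and then
\begin{equation}\label{images}
\lim_k\|T_jz^i_k-p_{ij}y^{ij}_k\|=0.
\end{equation}

\emph{Step 2: Reduction to diagonal matrices.} Apply Lemma \ref{existence} $m+1$ times and pass to a further common subsequence, so that the $l$-tuple $((z^i_k)_k)_{i=1}^l$ and the $l$-tuples $((y^{ij}_k)_k)_{i=1}^l$, $1\le j\le m$, generate joint spreading models along $\N$. All these sequences remain in $\FF_Z$. By \eqref{first column} and linear independence,
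\[
N(a)=\lim_k\Big\|\sum_{i=1}^la_iz^i_{k+i}\Big\|\quad\text{and}\quad N_j(a)=\lim_k\Big\|\sum_{i=1}^la_iy^{ij}_{k+i}\Big\|
\]
define norms on $\R^l$, and uniqueness of the model gives $N\le KN_j$.

Let $D_j=\operatorname{diag}(p_{1j},\dots,p_{lj})$. For $a\in\R^l$, the vectors $w_k=\sum_{i=1}^la_iz^i_{k+i}$ satisfy $\|w_k\|\to N(a)$ and, by \eqref{images}, $\|T_jw_k\|\to N_j(D_ja)$. Applying \eqref{net} to $w_k$ and letting $k\to\infty$, we get
\[
\min_{1\le j\le m}N(D_ja)\le K\min_{1\le j\le m}N_j(D_ja)\le K\eta\,N(a).
\]

\emph{Step 3: Conclusion.} Since $K\eta<c/2$, Proposition \ref{diagonal} provides convex coefficients $\mu_1,\dots,\mu_m$ with $\sum_j\mu_jp_{ij}<c/2$ for all $i$. The operator $T=\sum_j\mu_jT_j$ belongs to $W$ and
\[
\limsup_k\|Tz^i_k\|\le\sum_{j=1}^m\mu_jp_{ij}<\frac c2\qquad\text{for all }1\le i\le l.
\]
This contradicts \eqref{large}.
\end{proof}

\subsection{Passing from the Dual to the Space}

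This subsection is not needed for Theorem \ref{thm A}. Its first lemma is taken from \cite[Section 5.3]{AGLM}, and we include the proof.

\begin{lem}\label{adjoints}
If $W\subset\LL(X)$ is convex, compact and pointwise $\varepsilon$-small, then so is $W^*=\{T^*:T\in W\}\subset\LL(X^*)$.
\end{lem}

\begin{proof}
Convexity and compactness are clear. For $f\in B_{X^*}$, the set $\{T^*f:T\in W\}$ is convex and $w^*$-compact. If it were disjoint from $\varepsilon B_{X^*}$, the Hahn--Banach theorem would give a unit vector $x\in X$ with $f(Tx)>\varepsilon$ for all $T\in W$. This is impossible, as $\|Tx\|\le\varepsilon$ for some $T\in W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm B}]
Let $C>2K$ and let $W\subset\LL(X)$ be convex, compact and pointwise $\varepsilon$-small. By Lemma \ref{adjoints}, Theorem \ref{main} applies to $X^*$ and $W^*$. It gives $T\in W$ with $\beta(T^*)<C\varepsilon$, and Lemma \ref{beta} completes the proof.
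\end{proof}

\subsection{Final Remarks}

We close with two comments on the argument.

\begin{rem}
The proof of Theorem \ref{main} uses only the first column $(e^i_1)_{i=1}^l$ of each joint spreading model. Such columns are the finite asymptotic models of L. Halbeisen and E. Odell \cite{HO}. For the relation between uniqueness of these two kinds of models, see \cite[Section 3]{AM}.
\end{rem}

\begin{rem}
If $X^*$ satisfies the UALS property with constant $C$, for whatever reason, then $X$ satisfies it with every constant greater than $2C$. Indeed, let $S\in\LL(X^*)$ and let $V$ be a closed finite codimensional subspace of $X^*$. Given $(f_n)_n\subset B_{X^*}$ and $\delta>0$, the compactness of the unit ball of $X^*/V$ gives $n\ne n'$ and $v\in V$ with $\|f_n-f_{n'}-v\|<\delta$. Then $\|Sf_n-Sf_{n'}\|\le(2+\delta)\|S|_V\|+\delta\|S\|$, and hence $\beta(S)\le2\|S|_V\|$. The claim now follows from Lemmas \ref{adjoints} and \ref{beta}. In particular, a reflexive space has the UALS property exactly when its dual does, which was shown in \cite[Section 5.3]{AGLM} in the presence of an FDD.
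\end{rem}

\end{document}
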